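\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Haus}{\dim_{\mathrm{H}}}
\DeclareMathOperator{\cov}{cov}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The size of the closure of $p(n)+2^nd$]{A series test for the size of the closure of $p(n)+2^nd$ modulo one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the closure of the set
\[\{p(n)+2^nd \bmod 1: n\ge1\},\]
where $d$ is real and $p-p(0)$ is a polynomial with an irrational coefficient. Yu proved that $K$ has Hausdorff dimension one. We prove a stronger statement: if $2^{N-\Delta(N)}$ arcs of length $2^{-N}$ are needed to cover $K$, then $\sum\Delta(N)/N^2$ is bounded in terms of $\deg p$. We also show that this test is sharp up to a very slowly growing factor. In particular, for every such $p$, there is a $d$ with $\Delta(N)\ge N/(\log N)^\beta$ for all large $N$ if and only if $\beta>1$.
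\end{abstract}

\maketitle

\section{Introduction and background}

We ask how far the addition of an orbit of the doubling map can compress a polynomial sequence. For a real polynomial $p$ and a real number $d$, let
\[K(p,d)=\overline{\{p(n)+2^nd \bmod 1:n\ge1\}}\subset\T=\mathbb R/\Z .\]
Call $p$ \emph{irrational} if $p-p(0)\notin\mathbb Q[x]$. For such $p$, the set $K(p,d)$ is the whole circle when $d$ is rational, and also for almost every $d$. Adapting Wu's use of Sinai's factor theorem \cite{Wu}, Yu obtained a result which holds for every $d$.

\begin{thm}[{\cite[Theorem 1.4]{Yu}}]\label{yu}
If $p$ is irrational, then $\Haus K(p,d)=1$ for all real $d$.
\end{thm}

Yu also conjectured that $K(p,d)$ contains an interval when $p(n)=n\alpha$ with $\alpha$ irrational \cite[Conjecture 1.1]{Yu}. More recently, Chen, Ye and Zheng \cite{CYZ} showed that the set of limit points remains uncountable when $2$ is replaced by any real algebraic number of modulus greater than one. We keep the base $2$ and measure $K(p,d)$ on a finer scale than dimension.

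\begin{defn}
Let $\cov(K,r)$ be the least number of closed arcs of length $r$ that cover $K$. The \emph{defect} of $K(p,d)$ is the function
\[\Delta_{p,d}(N)=N-\log_2\cov\big(K(p,d),2^{-N}\big),\qquad N\ge1.\]
\end{defn}

Theorem \ref{yu} gives $\Delta_{p,d}(N)=o(N)$. Our first result replaces this by a summability condition which is uniform in $d$ and in the coefficients of $p$. We write $I_N(x)$ for the dyadic interval of length $2^{-N}$ containing $x$.

\begin{thm}\label{lower}
Let $p$ be an irrational polynomial of degree $D$ and let $d$ be real. Then
\begin{equation}\label{series}
\sum_{N\ge1}\frac{\Delta_{p,d}(N)}{N^2}\le C_D,
\end{equation}
where $C_D$ depends only on $D$. Moreover, $K(p,d)$ supports a probability measure $\mu$ such that
\begin{equation}\label{pointwise}
\int\sum_{N\ge1}\frac{\log^+\big(2^N\mu(I_N(x))\big)}{N^2}\,d\mu(x)\le C_D .
\end{equation}
\end{thm}

Theorem \ref{yu} follows from \eqref{pointwise}, as we check in Section \ref{sec:lower}. Our second result is a converse to \eqref{series} for each individual polynomial. Put
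\[
\omega(N)=\begin{cases}(\log^*N)^5,&D=1,\\(\log\log N)^3,&D\ge2,\end{cases}
\qquad
\omega_0(N)=\begin{cases}1,&D=1,\\ \log\log N,&D\ge2.\end{cases}
\]
Here $\log^*N$ is the number of times one must apply $\log$ to $N$ to reach a number at most $1$.

\begin{thm}\label{upper}
Let $p$ be a real polynomial of degree $D\ge1$ and let $\phi:\mathbb N\to[0,\infty)$.
\begin{enumerate}
\item If $\phi$ is eventually non-decreasing and $\sum_{N\ge4}\omega(N)\phi(N)/N^2<\infty$, then there is a real $d$ with $\Delta_{p,d}(N)\ge\phi(N)$ for all large $N$.
\item If $\liminf_{N\to\infty}\omega_0(N)\phi(N)/N=0$, then there is a real $d$ with $\Delta_{p,d}(N)\ge\phi(N)$ for infinitely many $N$.
\end{enumerate}
\end{thm}

Together, the two theorems determine the critical exponent in every degree.

\begin{cor}\label{exponent}
Let $p$ be an irrational polynomial and let $\beta>0$. There is a real $d$ such that
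\[\cov(K(p,d),r)\le r^{-1+(\log\log(1/r))^{-\beta}}\quad\text{for all small }r\]
if and only if $\beta>1$.
\end{cor}

For such $d$ the set $K(p,d)$ has Lebesgue measure zero. In particular, Yu's conjecture fails for every $\alpha$. For rotations we can say more.

\begin{cor}\label{linear}
Let $p(n)=n\alpha$ with $\alpha$ irrational.
\begin{enumerate}
\item Let $m\ge1$ and $\beta>0$. There is a real $d$ such that, for all large $N$,
\[\Delta_{p,d}(N)\ge\frac{N}{\log^{(1)}N\cdots\log^{(m-1)}N\,(\log^{(m)}N)^\beta}\]
if and only if $\beta>1$.
\item If $W(N)\to\infty$, then $\sum_N W(N)\Delta_{p,d}(N)/N^2=\infty$ for some $d$.
\item A gauge function $\Phi$ satisfies $\mathcal H^\Phi(K(p,d))>0$ for all $d$ if and only if $\limsup_{r\to0}\log\Phi(r)/\log r<1$.
\end{enumerate}
\end{cor}

We do not know whether the factor $\omega$ can be removed from Theorem \ref{upper}(1), or the factor $\omega_0$ from Theorem \ref{upper}(2) when $D\ge2$.

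The idea behind Theorem \ref{lower} is the following. New defect can appear between the scales $2^{-N}$ and $2^{-2N}$ only if $2^nd$ carries information about the corresponding digits of $p(n)$. This information is paid for out of the entropy of the doubling map, and the payments telescope. The proof, in Section \ref{sec:lower}, does not use Sections \ref{sec:code} and \ref{sec:build}.

For Theorem \ref{upper} we store digits of $p(n)$ in the binary expansion of $d$ in reverse order. Whatever the shift, pairs of digit blocks of $p(n)$ are then added to encoded copies of each other, and this forces a relation between the two sums. The device of pairing positions by a reflection is borrowed from Riis's work on Valiant's shift problem \cite{Ri}. The task also resembles the construction of small sets in the arithmetic Kakeya problem, where the examples of Green and Ruzsa \cite{GR} have a $\log\log$ loss as well.

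\section{Definitions and notation}

\subsection{Conventions}
Logarithms are to base $2$. We write $\log^{(m)}$ for the $m$-th iterate of $\log$, and $\log^+=\max(\log,0)$. We put $\Z_q=\Z/q\Z$ and $0^0=1$, and $\|x\|$ is the distance from $x\in\T$ to $0$. Implied constants, and the meaning of ``$\Lambda$ is large'', depend only on $D$ unless we say otherwise.

\subsection{The defect and Hausdorff measures}
Halving the arcs of a cover shows that $\Delta_{p,d}$ is non-negative and non-decreasing. A gauge function is a non-decreasing $\Phi:[0,1]\to[0,\infty)$ which is continuous at $0$ and vanishes exactly there. The associated Hausdorff measure is $\mathcal H^\Phi$. For every $K\subset\T$,
\begin{equation}\label{gauge}
\mathcal H^\Phi(K)\le\liminf_{N\to\infty}\cov(K,2^{-N})\Phi(2^{-N}).
\end{equation}

\subsection{Digits and carries}
We identify $\T$ with $[0,1)$ and write $[y]_N=\lfloor2^Ny\rfloor$, coordinatewise for vectors. For $y_1,\dots,y_m\in\T$,
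\begin{equation}\label{carry}
[y_1+\dots+y_m]_N\equiv[y_1]_N+\dots+[y_m]_N+c\pmod{2^N}
\end{equation}
with an integer $0\le c<m$. Hence, if $V(y)$ is the integer spelled by the binary digits of $y$ in a fixed block of $l$ consecutive positions, then
\begin{equation}\label{window}
V(y_1+\dots+y_m)=V(y_1)+\dots+V(y_m)+c-2^lc'
\end{equation}
with integers $0\le c,c'<m$.

\subsection{Entropy}
The letters $H$ and $I$ denote the Shannon entropy and mutual information of random variables with finite range. We use the chain rule and the fact that conditioning does not increase entropy. We also use that $H(U\mid U')\le\log m$ if each value of $U'$ leaves at most $m$ possibilities for $U$. See \cite[Chapter 2]{CT}.

\section{An exchange problem in residue rings}\label{sec:code}

We begin with a finite version of the construction. Fix $D\ge1$. For a power of two $\Lambda\ge2$, define $R$ and $g=g(\Lambda)$ by
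\[R=g=1\quad\text{if }D=1,\qquad R=4D^3,\quad g=20D\log\Lambda\quad\text{if }D\ge2,\]
and put $B=2^g$.

\begin{lma}\label{code}
Let $\Lambda$ be a large power of two. Let $L,M,r_0$ be integers with $\Lambda^{1/2}\le L\le\Lambda$, $0\le\log M\le\Lambda^{1/4}$ and $0\le r_0<g$. Put $q=(B^L-1)^D$, and let $\mathcal Q$ be the set of polynomials of degree less than $D$ with coefficients in $\Z_q^R$. There are maps $f_s:\mathcal Q\to\Z_q^R$, $0\le s<M$, with the following property. Suppose that
\[0\le s,s'<M,\qquad 1\le r\le\Lambda,\qquad r\equiv r_0\ (\mathrm{mod}\ g),\qquad t=(s+s')\Lambda+r.\]
Then, as $Q,Q'$ range over $\mathcal Q$, the pair
\[(z,z')=\big(Q(t)+2^rf_{s'}(Q'),\ Q'(t)+2^rf_s(Q)\big)\]
takes at most $q^{2R-1/(20D)}$ values.
\end{lma}

\begin{proof}[Proof for $D=1$]
Here $q=2^L-1$ and $\mathcal Q=\Z_q$. Write the least non-negative representative of $Q$ in binary as $\sum_{i<L}Q_i2^i$, and put $f_s(Q)=\sum_iQ_i2^{-i}\in\Z_q$. Reading indices modulo $L$, let $c_i=Q_i+Q'_{r-i}\in\{0,1,2\}$. Then
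\[z=\sum_ic_i2^i,\qquad z'=\sum_ic_i2^{r-i}.\]
So there are at most $3^L\le q^{2-1/20}$ pairs.
\end{proof}

Reversal of digits does not commute with multiplication by $t$, so higher degrees need more work.

\begin{proof}[Proof for $D\ge2$]
Write $r=r_0+g\rho$, so that $0\le\rho\le\Lambda$. Since $q$ is odd, we may absorb the factor $2^{r_0}$ into the maps $f_s$ and replace $2^r$ by $B^\rho$. For $w\in\Z_q$ and $m\in\Z$ put
\[w\langle m\rangle=(B^mw)/q\in\T,\]
where $B^mw$ is computed in $\Z_q$.

\emph{Prescribing polynomials.} Let $F_0,\dots,F_{L-1}$ be polynomials over $\Z_q$ of degree less than $D$. We claim that some $w\in\Z_q$ satisfies
\begin{equation}\label{write}
\big\|w\langle Lv-j\rangle-F_j(v)/q\big\|=O(\Lambda^D/B)\qquad(0\le j<L,\ 0\le v\le\Lambda).
\end{equation}
For $0\le v<D$, the exponents $Lv-j$ run through $DL$ consecutive integers, starting at $1-L$. List the leading base $B$ digits of the targets $F_j(v)/q$ in this order, and let $x$ be the number with this base $B$ expansion. Choose $w$ with $\|w\langle1-L\rangle-x\|\le1/q\le2B^{-DL}$. Then the error in \eqref{write} is at most $3/B$ for $0\le v<D$. For fixed $j$, the function $v\mapsto w\langle Lv-j\rangle-F_j(v)/q$ has vanishing $D$-th differences, because $(B^L-1)^D=0$ in $\Z_q$. Newton's forward difference formula now gives \eqref{write}.

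\emph{The tests.} Index the $R$ coordinates by $\kappa=(a,b,e,i)$, where $0\le a,b<D$, $0\le e<2D$ and $i\in\{0,1\}$. Below, $c$ ranges over the integers in $[0,L/4)$. Since $D\log M\le L/4$, for $0\le s<M$ we can expand $s^a$ in base $B^{1/2}$ as
\begin{equation}\label{expand}
s^a=\sum_{c,i}\delta_{a,i,c}(s)B^{c+i/2},\qquad 0\le\delta_{a,i,c}(s)<B^{1/2}.
\end{equation}
For $z\in\Z_q^R$ and an integer $u$, define
\[\pi_s(u)z=\sum_{\kappa,c}u^bc^e\delta_{a,i,c}(s)B^{-c}z_\kappa\in\Z_q,\qquad \chi_{s,u}(z)=(\pi_s(u)z)\langle u\rangle\in\T.\]
The map $\chi_{s,u}$ is additive, and $\pi_s(u)$ is a polynomial in $u$ of degree less than $D$.

\emph{The maps $f_s$.} Given $s$ and $Q$, define polynomials $F_{a,b}$ and $F_{a,b,e}$ over $\Z_q$ by the formal identities
\begin{align}
\pi_s(u)\,Q\big((s+x)\Lambda+r_0+g(Lv-u-y)\big)&=\sum_{a,b<D}x^ay^bF_{a,b}(u,v),\label{id1}\\
F_{a,b}(j-c,v)&=\sum_{e<2D}c^eF_{a,b,e}(j,v).\label{id2}
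\end{align}
This is possible because the left side of \eqref{id1} has degree less than $D$ in each of $x,y,v$, and less than $2D$ in $u$. By \eqref{write} we can choose $w=f_s(Q)$ so that, for every $\kappa$,
\[\big\|w_\kappa\langle Lv-j\rangle-\big(B^{i/2}F_{a,b,e}(j,v)\big)\langle j\rangle\big\|=O(\Lambda^D/B)\qquad(0\le j<L,\ 0\le v\le\Lambda).\]

\emph{The relations.} Let $u,u'$ be integers in $[0,3L/4)$ with $\rho+u+u'=Lv$ for an integer $v$. Then $0\le v\le\Lambda$. There are at least $L/2$ such pairs $(u,u')$, and they have distinct values of $u$. For each of them,
\[\chi_{s',u'}(B^\rho w)=\sum_{\kappa,c}u'^{\,b}c^e\delta_{a,i,c}(s')\,w_\kappa\langle Lv-(u+c)\rangle .\]
As $u+c<L$, we may replace each $w_\kappa\langle\cdot\rangle$ by its target. The total error is $O(\Lambda^{4D}B^{-1/2})$, which is at most $B^{-1/4}$ because $B=\Lambda^{20D}$. By \eqref{id2}, \eqref{expand} and \eqref{id1}, the resulting sum is
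\begin{align*}
\Big(\sum_{a,b}u'^{\,b}F_{a,b}(u,v)\sum_{c,i}\delta_{a,i,c}(s')B^{c+i/2}\Big)\langle u\rangle
&=\Big(\sum_{a,b}s'^{\,a}u'^{\,b}F_{a,b}(u,v)\Big)\langle u\rangle\\
&=\chi_{s,u}(Q(t)).
\end{align*}
Thus $\chi_{s',u'}(B^\rho f_s(Q))$ is within $B^{-1/4}$ of $\chi_{s,u}(Q(t))$. The same holds with primed and unprimed letters exchanged. Therefore
\begin{equation}\label{relation}
\|\chi_{s,u}(z)-\chi_{s',u'}(z')\|\le2B^{-1/4}.
\end{equation}

\emph{Counting.} Fix $z'$ and all coordinates of $z$ other than $z_0=z_{(0,0,0,0)}$. The contribution of $z_0$ to $\chi_{s,u}(z)$ is exactly $z_0\langle u\rangle$. So \eqref{relation} leaves at most $4B^{3/4}+2\le B^{4/5}$ values for the $(u+1)$-th base $B$ digit of $z_0/q$. This holds for at least $L/2$ values of $u$. The first $DL$ digits of $z_0/q$ determine $z_0$. Hence $z_0$ has at most $B^{DL-L/10}\le q^{1-1/(20D)}$ possible values.
\end{proof}

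\section{Many scales in one binary expansion}\label{sec:build}

We now choose $d$ so that Lemma \ref{code} applies at all times $n$ and at many scales simultaneously. The scales are divided into groups. Different groups use different digit positions of $d$. Scales in the same group share their positions and are told apart by different moduli.

\begin{prop}\label{build}
Let $p$ be a real polynomial of degree $D\ge1$. For all large $k$, let $G_k$ be a finite non-empty set of powers of two, with least element $a_k$ and greatest element $b_k$. Let $\Lambda_k\ge2$ be a power of two and put $g_k=g(\Lambda_k)$. Let $\gamma\ge0$ be a function on $\bigcup_kG_k$. Suppose that, for all large $k$,
\begin{equation}\label{growth}
b_{k-1}<a_k,\qquad\Lambda_{k-1}^3\le\Lambda_k,\qquad(\log b_k)^4\le\Lambda_k\le a_k^{1/2},
\end{equation}
and that $\sum_k\tau_k<\infty$, where
\[\tau_k=\Big(g_k\sum_{N\in G_k}\frac{\gamma(N)+b_{k-1}}{N}\Big)^{1/2}.\]
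Then there is a real $d$ with $\Delta_{p,d}(N)\ge\gamma(N)$ for all but finitely many $N\in\bigcup_kG_k$.
\end{prop}

The proof takes four steps.

\subsection{Step One: a separated additive basis}

\begin{lma}\label{basis}
Let $A\ge2$ be an integer and put $P=64A^2$. There is a $P$-periodic set $T\subset\Z$, whose elements are at least $A$ apart, with the following property. If $M$ is a positive multiple of $4P$ and $\sigma\in[M/2,3M/2)$ is an integer, then there are at least $M/(4P)$ pairs $s<s'$ in $T\cap[0,M)$ with $s+s'=\sigma$.
\end{lma}

\begin{proof}
The numbers $A_0=A$, $A_1=A+1$ and $A_2=2A+1$ are pairwise coprime. Let $T\cap[0,P)$ consist of the multiples of $A_i$ in $Z_i=[iP/3,(i+1)P/3-A)$, for $i=0,1,2$. The separation is clear.

Given an integer $\sigma\in[P/2,3P/2)$, choose $i<j$ with $|\sigma-(i+j+1)P/3|\le P/6$. The interval $Z_i\cap(\sigma-Z_j)$ has length at least $P/6-2A>A_iA_j$. So it contains an integer $s$ with $A_i\mid s$ and $A_j\mid\sigma-s$. By periodicity, $T\cap(\sigma-T)$ is non-empty and $P$-periodic for every $\sigma\in\Z$. Finally, if $M/2\le\sigma<3M/2$, at least $M/4$ consecutive integers $s$ satisfy $0\le s<\sigma-s<M$.
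\end{proof}

\subsection{Step Two: remainders of numbers with missing digits}

Earlier groups will already have reserved a small proportion of the positions. The next lemma is a Chinese remainder theorem which tolerates this, at the price of small errors. Its proof is a second moment form of the argument for spread measures, compare \cite{FKNP}.

\begin{lma}\label{crt}
Let $0<\varepsilon<1/4$ and let the integer $\Lambda$ be large in terms of $\varepsilon$. Let $\ell_1,\dots,\ell_J\ge\Lambda^{1/2}$ be integers with sum at most $\Lambda$. Let $q_j\le2^{\ell_j}$ be positive integers such that
\[\log\operatorname{lcm}(q_j:j\in S)\ge(1-\varepsilon)\sum_{j\in S}\ell_j\qquad\text{for all }S\subset\{1,\dots,J\}.\]
Let $F\subset\{0,\dots,\Lambda-1\}$ satisfy $\#(F\cap[0,\lambda))\le\varepsilon\lambda$ for all integers $\lambda\in[\Lambda^{1/2},\Lambda]$. Let $\mathcal C$ be the set of integers in $[0,2^\Lambda)$ whose binary digit at $2^i$ vanishes for all $i\in F$.

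Then there are sets $E_j\subset\Z_{q_j}$ with $\#E_j\le2^{4\varepsilon\ell_j}$ such that, for every $(w_j)\in\prod_j\Z_{q_j}$, some $C\in\mathcal C$ satisfies $C-w_j\in E_j$ for all $j$.
\end{lma}

\begin{proof}
Let $C,C'$ be independent and uniform in $\mathcal C$. Let $S\ne\emptyset$ and $\lambda=\sum_{j\in S}\ell_j$. Fix $C'$ and all but the lowest $\lfloor(1-\varepsilon)\lambda\rfloor$ digits of $C$. At least $(1-2\varepsilon)\lambda-1$ of these low digits are free. At most one choice of them gives $C\equiv C'\pmod{q_j}$ for all $j\in S$. So these congruences hold with probability at most $2^{1-(1-2\varepsilon)\lambda}$.

Form random sets $E_j'\subset\Z_{q_j}$ by including each residue independently with probability $2^{-(1-3\varepsilon)\ell_j}$. Fix $(w_j)$, and let $X$ count the $C\in\mathcal C$ with $C-w_j\in E_j'$ for all $j$. Sorting pairs $(C,C')$ by the set $S$ of those $j$ for which $C\equiv C'\pmod{q_j}$, we get
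\[\frac{\mathbb EX^2}{(\mathbb EX)^2}\le\sum_S2\prod_{j\in S}2^{-(1-2\varepsilon)\ell_j+(1-3\varepsilon)\ell_j}=2\prod_j(1+2^{-\varepsilon\ell_j})\le3.\]
Hence $\mathbb P(X>0)\ge1/3$.

Repeat the experiment $2\Lambda$ times independently, and let $E_j$ be the union of the sets $E_j'$ obtained. The probability that some $(w_j)$ has no suitable $C$ is at most $2^\Lambda(2/3)^{2\Lambda}$. By Markov's inequality, the probability that some $E_j$ is too large is at most $\sum_j2\Lambda2^{-\varepsilon\ell_j}$. Both tend to zero as $\Lambda\to\infty$.
\end{proof}

\subsection{Step Three: the digits of $d$}

We begin the proof of Proposition \ref{build}. Put $\varepsilon=1/(640DR)$. Let $C_1\ge1$ be the constant, depending only on $D$, which appears in \eqref{noise} below. For large $k$, let $A_k$ be the largest power of two with
\[A_k\le k^2,\qquad 2^{18}DC_1A_k^2\tau_k^2\le1.\]
Then $\sum1/A_k<\infty$. We use only the groups with $k\ge k_0$, where $k_0$ is so large that
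\[\sum_{k\ge k_0}\frac{2R+1}{A_k}\le\frac\varepsilon2\]
and all the estimates below hold. These estimates use that $\Lambda_k$ grows at least doubly exponentially, by \eqref{growth}. Note that $A_k\ge2R+2$. When $k$ is fixed we write $A,\Lambda,g$ without the subscript.

\emph{Reserved positions.} Let $T_k$ be given by Lemma \ref{basis}, with period $P_k=64A_k^2$. For $x\in\Z$, call the set of positions $(x\Lambda,(x+1)\Lambda]\cap\Z$ the \emph{block $x$} of group $k$. Let $U_k$ be the union of the blocks $x-1,x,\dots,x+2R-1$ over all $x\in T_k$. It has period $P_k\Lambda_k$ and density at most $(2R+1)/A_k$.

Put $U_{<k}=\bigcup_{k_0\le k'<k}U_{k'}$. All the periods are powers of two, and
\[P_{k-1}\Lambda_{k-1}\le64k^4\Lambda_k^{1/3}\le\Lambda_k^{1/2}.\]
So $U_{<k}$ meets every block of group $k$ in the same pattern. It contains at most $\varepsilon\lambda$ of any $\lambda\ge\Lambda^{1/2}$ consecutive positions. Let $\mathcal C$ be the set of integers in $[0,2^\Lambda)$ which, when written in binary into a block, have zeros on $U_{<k}$. This set has the form required in Lemma \ref{crt}.

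\emph{Moduli.} A \emph{channel} of group $k$ is a pair $(N,r_0)$ with $N\in G_k$ and $0\le r_0<g$. There are at most $g\log b_k\le g\Lambda^{1/4}$ channels. Put
\begin{equation}\label{LN}
L_N=\frac{2^{16}A^2\Lambda\,(\gamma(N)+C_1b_{k-1})}{gN}+\Lambda^{1/2}.
\end{equation}
By Chebyshev's estimate, $[L_N,2L_N]$ contains $\gg\Lambda^{1/2}/\log\Lambda$ primes. So we can give each channel its own prime $L\in[L_N,2L_N]$. To the channel we also attach
\[q=(B^L-1)^D,\qquad\ell=DgL,\qquad M=\frac N{4\Lambda}.\]
By \eqref{growth}, $M$ is a multiple of $4P_k$ and $\log M\le\Lambda^{1/4}$. Summing over the channels gives
\[\sum\ell\le2^{17}DC_1A^2\tau_k^2\Lambda+2Dg^2\Lambda^{3/4}\le\Lambda.\]
For distinct primes $L$, the numbers $((B^L-1)/(B-1))^D$ are pairwise coprime. Each divides its $q$ and is at least $2^{(1-1/L)\ell}\ge2^{(1-\varepsilon)\ell}$. Thus Lemma \ref{crt} provides a set $E\subset\Z_q$ for each channel. Lemma \ref{code} provides maps $f_s$ for each channel.

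\emph{Contents of the blocks.} Fix a channel, and number the coordinates of $\Z_q^R$ by $0\le\kappa<R$. For $y\in\T$ and $0\le s<M$, let $V_s(y)\in\Z^R$ be the vector whose coordinate $\kappa$ is the integer spelled by the binary digits of $y$ in the positions
\[\big((2M-s+2\kappa)\Lambda,\ (2M-s+2\kappa+2)\Lambda\big].\]
For $s\in T_k\cap[0,M)$ and $0\le\kappa<R$, these windows are disjoint and lie in $[1,N]$. For $h\in\Z$ put
\[m_h=(hM-2M-1)\Lambda,\qquad\theta_{h,a}=\frac{p^{(a)}(m_h)}{a!}\bmod1,\]
and define a polynomial with coefficients in $\Z_q^R$ by
\[Q_{h,s}(t)=\sum_{a<D}V_s(\theta_{h,a})\,t^a.\]

Now let $x\in T_k$ and $0\le\kappa<R$. In each channel write $x=hM+s$ with $0\le s<M$. Let $C_{x,\kappa}$ be the least element of $\mathcal C$ such that
\begin{equation}\label{content}
C_{x,\kappa}-f_s(Q_{h,s})_\kappa\in E\quad\text{in every channel of group }k.
\end{equation}
Write $C_{x,\kappa}$ in binary into block $x+2\kappa$.

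The non-zero digits written by group $k$ lie in $U_k\setminus U_{<k}$, so no two groups put a $1$ in the same position. Let $d$ be the sum of $2^{-u}$ over all positions $u\ge1$ which receive a $1$ from some group. Infinitely many positions receive no $1$, for instance those in the blocks $x-1$ of group $k_0$ with $x\in T_{k_0}$. So we have described the usual binary expansion of $d$.

\subsection{Step Four: a counting argument}

Fix $k\ge k_0$ and $N\in G_k$, and put $b=b_{k-1}$. Write $d=d^-+d^+$, where $d^-$ consists of the digits written by the groups before $k$.

\emph{The earlier groups.} We claim that
\begin{equation}\label{noise}
\#\{[2^nd^-]_N:n\ge1\}\le2^{C_1(b+\log N)}.
\end{equation}
By construction, the digit of $d^-$ in position $u$ is determined by $u\bmod b$ and the integers $[p^{(a)}(m)/a!]_b$ with $a<D$ and $u-b\le m\le u$. Hence $[2^nd^-]_N$ is determined by $n\bmod b$ and the $D$ sequences
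\[\big([p^{(a)}(n+t)/a!]_b\big)_{|t|\le N},\qquad a<D.\]
Each sequence has the form $([\sum_{i\le D}\xi_it^i]_b)_{|t|\le N}$ with $\xi\in[0,1)^{D+1}$. It is determined by the signs at $\xi$ of a fixed family of $O(2^bN^{D+1})$ affine functions. Any $m$ affine functions on $\mathbb R^{D+1}$ have $O(m^{D+1})$ sign patterns. This proves \eqref{noise}, with $C_1$ depending only on $D$.

\emph{The current group.} Let $M=N/(4\Lambda)$. Each $n\ge1$ can be written uniquely as
\[n=m_h+t,\qquad t=\sigma\Lambda+r,\qquad M/2\le\sigma<3M/2,\qquad1\le r\le\Lambda.\]
There are $N/4$ possible values of $t$, all in $[1,N]$. Fix one of them and use the channel $(N,r\bmod g)$. Let $\alpha$ be the leading coefficient of $p$ and put
\[y_n=p(n)-\alpha t^D+2^nd^+=\sum_{a<D}t^a\theta_{h,a}+2^nd^+\in\T.\]

Let $s,s'\in T_k\cap[0,M)$ with $s+s'=\sigma$, and put $x=hM+s'\in T_k$. Coordinate $\kappa$ of $V_s(2^nd^+)$ reads the digits of $d^+$ in the positions
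\[\big((x+2\kappa-1)\Lambda+r,\ (x+2\kappa+1)\Lambda+r\big].\]
This interval consists of block $x+2\kappa$ and parts of its two neighbours. It lies in $U_k$, so the later groups have written only zeros there. Group $k$ has written nothing in the two neighbours. The coordinate is therefore $2^rC_{x,\kappa}$.

Regard $y_n$ as a sum of at most $N^D$ terms, each equal to some $\theta_{h,a}$ or to $2^nd^+$. By \eqref{window} and \eqref{content},
\[V_s(y_n)\equiv Q_{h,s}(t)+2^rf_{s'}(Q_{h,s'})+\text{error}\pmod q.\]
Each coordinate of the error lies in the set
\[2^rE+\{c-2^{2\Lambda}c':0\le c,c'<N^D\},\]
which has at most $2^{4\varepsilon\ell}N^{2D}$ elements. The same holds with $s$ and $s'$ exchanged. By Lemma \ref{code}, the pair $(V_s(y_n),V_{s'}(y_n))\bmod q$ lies in a set $\Gamma_{s,s'}\subset\Z_q^{2R}$ which does not depend on $h$ and satisfies
\[\#\Gamma_{s,s'}\le q^{2R-1/(20D)}\big(2^{4\varepsilon\ell}N^{2D}\big)^{2R}.\]

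Let $y$ be uniform in $\T$. Its values in disjoint windows are independent, and each falls in a given class modulo $q$ with probability at most $2/q$. We have $q\ge2^{\ell-1}$, $8R\varepsilon=1/(80D)$ and $\log N\le\ell^{1/2}$. So the probability that $(V_s(y),V_{s'}(y))\bmod q$ lies in $\Gamma_{s,s'}$ is at most
\[2^{-\ell/(20D)+\ell/(80D)+O(\log N)}\le2^{-\ell/(40D)}\le2^{-gL/64}.\]
Lemma \ref{basis} gives at least $N/(2^{10}A^2\Lambda)$ pairs $s<s'$. The corresponding events are independent and depend only on $[y]_N$. Hence the points $y_n$ with the given $t$ lie in at most $2^{N-\Theta}$ dyadic intervals of length $2^{-N}$, where by \eqref{LN} and \eqref{growth}
\[\Theta=\frac{gL_NN}{2^{16}A^2\Lambda}\ge\gamma(N)+C_1b+\frac{N^{3/4}}{2^{16}k^4}\ge\gamma(N)+C_1b+N^{1/2}.\]

Finally, $p(n)+2^nd=y_n+\alpha t^D+2^nd^-$. We take the union over $t$ and use \eqref{noise}. A finite union of closed arcs which covers the sequence also covers its closure, so
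\[\cov(K(p,d),2^{-N})\le2\cdot\frac N4\cdot2^{C_1(b+\log N)}\cdot2^{N-\Theta}\le2^{N-\gamma(N)}.\]
This proves Proposition \ref{build}.\qed

\section{On the size of $K(p,d)$}

\subsection{The lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $\nabla$ be the forward difference operator. The points
\[x(n)=(p(n),\nabla p(n),\dots,\nabla^Dp(n))\in\T^{D+1}\]
form an orbit of the map
\[S(x_0,\dots,x_D)=(x_0+x_1,\dots,x_{D-1}+x_D,x_D).\]
Let $(X,Y)$ be distributed according to a weak limit point of the empirical measures of the sequence $(x(n),2^nd)$. Then $(SX,2Y)$ has the same law as $(X,Y)$. The law $\mu$ of $Z=X_0+Y$ is supported on $K(p,d)$.

Let $e\ge1$ be the highest degree in which $p$ has an irrational coefficient. For integers $m_0,\dots,m_D$ with $m_0\ne0$, the coefficient of $n^e$ in $\sum_im_i\nabla^ip(n)$ is irrational. By Weyl's equidistribution theorem, the corresponding Fourier coefficient of the law of $X$ vanishes. Thus $X_0$ is uniform and independent of $(X_1,\dots,X_D)$. In particular,
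\begin{equation}\label{fresh}
H([X_0]_{2N}\mid[X]_N)=N.
\end{equation}

Put
\[\delta(N)=N-H([Z]_N),\qquad h(N)=H([Y]_{2N}\mid[X]_N).\]
The function $\delta$ is non-negative and non-decreasing. Let $U=([X]_N,[Y]_{2N})$. By \eqref{carry}, $U$ leaves at most two possibilities for $[Z]_N$. Likewise $([Z]_{2N},U)$ leaves at most two for $[X_0]_{2N}$. Therefore
\[H([Z]_{2N}\mid[Z]_N)\ge H([Z]_{2N}\mid U)-1\ge H([X_0]_{2N}\mid U)-2.\]
Together with \eqref{fresh}, this gives
\begin{align}
\delta(2N)-\delta(N)&\le I([X_0]_{2N};[Y]_{2N}\mid[X]_N)+2\notag\\
&\le I([X]_{2N};[Y]_{2N}\mid[X]_N)+2\notag\\
&=h(N)-H([Y]_{2N}\mid[X]_{2N})+2.\label{increment}
\end{align}

Each coordinate of $S^{2N}X$ is a sum of at most $(2N+1)^D$ coordinates of $X$, counted with repetition. So \eqref{carry} gives $H([S^{2N}X]_{2N}\mid[X]_{2N})=O(\log2N)$. Split $[Y]_{4N}$ into its two halves and use invariance:
\begin{align*}
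h(2N)&\le H([Y]_{2N}\mid[X]_{2N})+H([2^{2N}Y]_{2N}\mid[S^{2N}X]_{2N})+O(\log2N)\\
&=2H([Y]_{2N}\mid[X]_{2N})+O(\log2N).
\end{align*}
Substituting in \eqref{increment}, we obtain
\[\frac{\delta(2N)-\delta(N)}N\le\frac{h(N)}N-\frac{h(2N)}{2N}+O\Big(\frac{\log2N}N\Big).\]
Sum this over $N=1,2,4,\dots,2^J$. The right side telescopes and is $O(1)$, since $h\ge0$ and $h(1)\le2$. The left side is at least $\sum_{j=1}^J2^{-j}\delta(2^j)-\delta(1)$. As $\delta$ is non-decreasing and $\delta(1)\le1$, we conclude that
\[\sum_{N\ge1}\frac{\delta(N)}{N^2}=O(1).\]

A closed arc of length $2^{-N}$ meets at most two half-open dyadic intervals of that length. Hence $\Delta_{p,d}(N)\le\delta(N)+1$, and \eqref{series} follows.

Next put $F_N(x)=\log(2^N\mu(I_N(x)))$, so that $\int F_N\,d\mu=\delta(N)$. The negative part of $F_N$ has integral at most $\max_{0<u\le1}u\log(1/u)\le1$. So the positive part has integral at most $\delta(N)+1$, and \eqref{pointwise} follows.
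\end{proof}

To recover Theorem \ref{yu}, note that $F_{N+1}\le F_N+1$. Let $0<\varepsilon<1/2$. If $F_N(x)\ge2\varepsilon N$, then $F_m(x)\ge\varepsilon N$ for $(1-\varepsilon)N\le m\le N$. These $m$ contribute at least $\varepsilon^2$ to the series in \eqref{pointwise}. So, for $\mu$-almost every $x$, we have $\mu(I_N(x))\le2^{-(1-2\varepsilon)N}$ for all large $N$. The mass distribution principle gives $\Haus K(p,d)\ge1-2\varepsilon$.

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{upper}]
(1) Put $t_1=2^{10}$. Let $t_{k+1}=2^{t_k/8}$ if $D=1$, and $t_{k+1}=t_k^3$ if $D\ge2$. Take
\[\Lambda_k=t_{k+1}^4,\qquad G_k=\{2^j:\ t_k+\log(g_kk^3)\le j<t_{k+1}\}.\]
For large $k$ the set $G_k$ is non-empty and \eqref{growth} holds. Since $b_{k-1}=2^{t_k-1}$, we have $g_k\sum_{N\in G_k}b_{k-1}/N\le k^{-3}$. We also have
\begin{equation}\label{weight}
g_k^2k^5=O(\omega(a_k)).
\end{equation}
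For $D=1$ this holds because $t_{k+2}\ge2^{t_k}$, so that $\log^*a_k\ge k/2$. For $D\ge2$ it holds because both $g_k$ and $k^5$ are $O(\log t_k)$, while $\log t_k\le\log\log a_k$.

Let $N^+$ be the successor of $N$ in $\bigcup_kG_k$, and put $\gamma(N)=\phi(N^+)$. Since $g_{k+1}\le3g_k$, we have $N^+/N=O(g_kk^3)$ for $N\in G_k$. By Cauchy condensation, the numbers
\[\eta_k=\sum_{N\in G_k}\frac{\omega(N^+)\phi(N^+)}{N^+}\]
are summable. By \eqref{weight}, $\tau_k^2\le k^{-3}+O(\eta_k/k^2)$. Hence $\tau_k=O(k^{-3/2}+\eta_k)$, and Proposition \ref{build} applies. For large $N\in\bigcup_kG_k$ and $N\le N'\le N^+$, we get
\[\Delta_{p,d}(N')\ge\Delta_{p,d}(N)\ge\phi(N^+)\ge\phi(N').\]

(2) Choose integers $N_k\to\infty$ with $\omega_0(N_k)\phi(N_k)/N_k\le k^{-4}$. Let $a_k$ be the largest power of two not exceeding $N_k$. Put $G_k=\{a_k\}$ and $\gamma(a_k)=\phi(N_k)$. Let $\Lambda_k$ be the least power of two which is at least $(\log a_k)^4$, so that $g_k=O(\omega_0(N_k))$. If $N_k$ grows fast enough, then \eqref{growth} holds and $\tau_k=O(k^{-2})$. Proposition \ref{build} gives $\Delta_{p,d}(N_k)\ge\Delta_{p,d}(a_k)\ge\phi(N_k)$ for large $k$.
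\end{proof}

\begin{proof}[Proof of Corollary \ref{exponent}]
At $r=2^{-N}$ the stated bound says that $\Delta_{p,d}(N)\ge N/(\log N)^\beta$. For $\beta\le1$ this contradicts \eqref{series}. For $\beta>1$, apply Theorem \ref{upper}(1) with $\phi(N)=2N/(\log N)^\beta$. If $2^{-N}\le r<2^{1-N}$ and $N$ is large, then $\cov(K(p,d),r)\le2^{1-\phi(N)}/r$, which gives the bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{linear}]
Part (1) follows from Theorems \ref{lower} and \ref{upper}(1), since $\log^*N$ grows more slowly than every positive power of $\log^{(m)}N$.

For (2), we may assume that $W$ is positive and non-decreasing. Apply Theorem \ref{upper}(2) with $\phi(N)=N/W(N)^{1/2}$. For infinitely many $N$, the tail of the series starting at $N$ is at least $W(N)\phi(N)/N=W(N)^{1/2}$. So the series diverges.

For (3), suppose first that the upper limit is less than $1$. Then there is $\beta<1$ with $\Phi(r)\ge r^\beta$ for small $r$, and $\mathcal H^\Phi(K(p,d))=\infty$ by Theorem \ref{yu}. Otherwise, the monotonicity of $\Phi$ shows that
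\[\phi(N)=\log^+\big(2^N\Phi(2^{-N})\big)+N^{1/2}\]
satisfies $\liminf\phi(N)/N=0$. Take $d$ from Theorem \ref{upper}(2). Then $\cov(K(p,d),2^{-N})\Phi(2^{-N})\le2^{-\sqrt N}$ for infinitely many $N$, and \eqref{gauge} gives $\mathcal H^\Phi(K(p,d))=0$.
\end{proof}

\begin{thebibliography}{FKNP21}

\bibitem[CYZ26]{CYZ} Z. Chen, Z. Ye and W. Zheng. \emph{Distribution modulo one of linear recurrent sequences}, arXiv:2604.14036 (2026).

\bibitem[CT06]{CT} T. Cover and J. Thomas. \emph{Elements of information theory}, second edition, Wiley (2006).

\bibitem[FKNP21]{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park. \emph{Thresholds versus fractional expectation-thresholds}, Ann. of Math. (2), \textbf{194} (2021), 475--495.

\bibitem[GR17]{GR} B. Green and I. Z. Ruzsa. \emph{On the arithmetic Kakeya conjecture of Katz and Tao}, arXiv:1712.02108 (2017).

\bibitem[R07]{Ri} S. Riis. \emph{Information flows, graphs and their guessing numbers}, Electron. J. Combin., \textbf{14} (2007), R44.

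\bibitem[W19]{Wu} M. Wu. \emph{A proof of Furstenberg's conjecture on the intersections of $\times p$- and $\times q$-invariant sets}, Ann. of Math. (2), \textbf{189} (2019), 707--751.

\bibitem[Y18]{Yu} H. Yu. \emph{Bernoulli decomposition and arithmetical independence between sequences}, arXiv:1811.11545 (2018).

\end{thebibliography}

\end{document}
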